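\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{condition}{Condition}
\numberwithin{condition}{section}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\euc}{\mathrm{euc}}
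\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\LLC}{LLC}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the local Langlands correspondence of essentially unipotent supercuspidal representations for disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujii constructed a functorial local Langlands correspondence for essentially unipotent supercuspidal representations of rigid inner twists, and extended it to disconnected groups. We give a shorter proof of both results. It starts from the known correspondence for adjoint groups and uses only the formal properties of Kaletha's pairings. Hypercohomology, explicit cochains on the gerbe and companion groups are not needed.
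\end{abstract}

\tableofcontents

\section{Introduction}

Explicit constructions of the local Langlands correspondence for supercuspidal representations factor an L-parameter through the centralizer of its restriction to inertia. This centralizer is often disconnected, so one needs a correspondence for disconnected groups even to treat connected ones. Kaletha \cite{Kal22} formulated such a correspondence and proved it when the identity component is a torus. For a general identity component the relevant representations are the essentially unipotent ones. Building on \cite{Lus95,Lus02,Mor96,FOS,Sol23}, Fujii \cite{Fuj} proved the two theorems below, which have since served as an input in \cite{Mis}. The notation and conventions are explained in Sections \ref{sec:param} and \ref{sec:disc}.

\begin{theorem}\label{thm:main1}
Let $F$ be a non-Archimedean local field of characteristic zero. There are bijections
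\[
\Irr(G'(F))_\euc\to\Phi_\mathrm{e}(G;[z])_\euc;\quad \pi\mapsto[\phi_\pi,\rho_{(z,\pi)}],
\]
one for each rigid inner twist $(G',\xi,z)$ of each connected quasi-split reductive $F$-group $G$, which match unipotent representations with unipotent parameters and are compatible with
\begin{itemize}
\item homomorphisms with abelian kernel and cokernel (Condition \ref{c:funct}),
\item twists by characters (Condition \ref{c:twist}),
\item changes of rigidification (Condition \ref{c:rigid}).
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:main2}
Let a finite group $A$ act on $G$ preserving its $F$-pinning, and put $\wt G=G\rtimes A$. For each rigid inner twist $(G',\xi,z)$ of $G$ there is a bijection
\[
\Irr(\wt G'(F))_\euc\to\Phi_\mathrm{e}(\wt G;[z])_\euc;\quad\wt\pi\mapsto[\phi_{\wt\pi},\rho_{(z,\wt\pi)}]
\]
with the following property. A representation $\pi\in\Irr(G'(F))_\euc$ occurs in $\wt\pi$ if and only if, up to conjugacy, $\phi_\pi=\phi_{\wt\pi}$ and $\rho_{(z,\pi)}$ occurs in $\rho_{(z,\wt\pi)}$.
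\end{theorem}

A version of the functoriality without rigidifications is due to Solleveld \cite{Sol20}. The proof of Theorem \ref{thm:main1} in \cite{Fuj} imports the correspondences for both adjoint and simply connected groups and checks their equivariance. It passes to unramified companion groups by means of Lusztig's categorical centre, treats split groups, outer forms and Weil restrictions separately, and finds a good rigidification by computing with explicit cochains on Kaletha's gerbe. The proof of Theorem \ref{thm:main2} compares two 2-cocycles through the hypercohomology duality of \cite{Kal22}. We replace these steps by three arguments.
\begin{enumerate}
\item A character of finite order becomes trivial on an isogenous cover of $G$. On that cover, Theorem \ref{thm:main1} already says how $A$ moves the enhancement. The two 2-cocycles then turn out to be given by one formula, \eqref{eq:alpha}.
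\item A good rigidification can be defined by restricting to an unramified extension and applying Shapiro's lemma. This handles all $F$-simple groups at once, ramified or not.
\item The bijection for simply connected groups can be constructed from the adjoint one. The obstruction is a class in $H^1$ of a subgroup of $\mathfrak S_3$, and only type $D$ requires an argument.
\end{enumerate}

Several ideas are taken from \cite{Fuj}: locating a representation between representations of the simply connected and adjoint groups, normalizing rigidifications so that Frobenius-like automorphisms can be controlled, and building the projective representation on the Galois side from an extension of the adjoint enhancement. The use of Clifford theory follows \cite{Kal22}, and the labelling by the affine Dynkin diagram is Lusztig's. Lemma \ref{lem:mult} is a version of \cite[Lemma 13.3]{FOS}, which we reprove. For finite groups we rely on an extension theorem of Malle \cite{Mal}. No result of \cite{Fuj} or \cite{Kal22} is used. We do not reprove the complement on independence of choices in \cite[Section 5.5]{Fuj}, which is not part of either theorem.

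Section \ref{sec:param} sets up the statements. Section \ref{sec:red} reduces Theorem \ref{thm:main1} to an equivariance statement for adjoint and simply connected groups, which Section \ref{sec:equiv} proves. Section \ref{sec:disc} deduces Theorem \ref{thm:main2}.

\subsection*{Notation}

We write $k$ for the residue field of $F$, $\Gamma$ for its absolute Galois group, $W_F$ for the Weil group, $I$ for inertia and $\Fr$ for Frobenius. A cocycle is \emph{unramified} if it is trivial on $I$. The character group of $M$ is $M^*$. For representations, $\pi_1\subset\pi_2$ means that one occurs in the other after pulling back along the evident homomorphism. The dual groups of $G_\ad$ and $G_\scn$ are $\wh G_\scn$ and $\wh G_\ad$. A pinned automorphism $a$ acts on the dual group by $\wh a^{-1}$.

\section{Parameterizations and their desiderata}\label{sec:param}

\subsection{Preliminaries}

Let $G$ be a connected quasi-split reductive $F$-group with an $F$-pinning. For a finite central subgroup $Z$, put $\ol G=G/Z$ and $\wh Z=\Ker(\wh{\ol G}\to\wh G)$. Let $1\to u\to\W\to\Gamma\to1$ be the extension of \cite{Kal16}. The set $Z^1(u\to\W,Z\to G)$ consists of the cocycles $z\colon\W\to G(\ol F)$ that map $u$ into $Z$, and $g\in G(\ol F)$ acts on it by ${}^gz(w)=gz(w)w(g)^{-1}$. A rigid inner twist $(G',\xi,z)$ identifies $G'$ with the twist $G_z$ of $G$ by $z$. Thus $G'(F)=\{g\mid{}^gz=z\}$.

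For an L-parameter $\phi$, let $\cS^+_\phi$ be the component group of the preimage of $Z_{\wh G}(\phi)$ in $\wh{\ol G}$. It carries the homomorphism
\[
\partial_\phi\colon\cS^+_\phi\to Z^1(F,\wh Z),\qquad\partial_\phi s(w)=s\cdot\Ad(\phi(w))(s)^{-1},
\]
which is the inverse of the map $\delta_\phi$ of \cite{Fuj}. For central $s$ we write $\partial s$. Let $Z(\wh{\ol G})^+$ be the preimage of $Z(\wh G)^\Gamma$.

The group $X(G)=H^1(W_F,Z(\wh G))$ is the group of smooth characters of $G'(F)$ that are trivial on the image of $G'_\scn(F)$ \cite[Appendix A]{LM}. We write $\chi_\psi$ for the character given by a cocycle $\psi$. The unramified cocycles give the \emph{weakly unramified} characters, that is, those factoring through the Kottwitz map \cite[Section 3.3.1]{Hai14}.

We use the following facts from \cite[Sections 4 and 5]{Kal16} and \cite[Section 6]{Kal18}.
\begin{enumerate}[label=(D\arabic*)]
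\item There is a functorial bijection $[z]\mapsto\langle z,-\rangle$ from $H^1(u\to\W,Z\to G)$ onto the character group of $\pi_0Z(\wh{\ol G})^+$. On $\wh Z$ it is given by a functorial pairing with $z|_u\in\Hom_F(u,Z)$.
\item There is a perfect pairing $H^1(\W,Z)\times Z^1(F,\wh Z)\to\C^\times$, functorial in the finite group $Z$, such that $\langle yz,s\rangle=\langle y,\partial s\rangle\langle z,s\rangle$ for $s\in Z(\wh{\ol G})^+$. In particular $\langle y,\partial c\rangle=\langle y|_u,c\rangle$ for $c\in\wh Z$, and $H^1(F,Z)$ is the annihilator of $B^1(F,\wh Z)$.
\item On $H^1(F,Z)$ this pairing is local Tate duality.
\end{enumerate}
Let $G_1\to G$ be an isogeny with kernel $K$, and let $z_1$ lift $z$. For $g\in G_z(F)$ with a lift $g_1$, put $\partial g=[{}^{g_1}z_1\cdot z_1^{-1}]\in H^1(F,K)$. Then (D3) gives
\begin{equation}\label{eq:tate}
\langle\partial g,\psi\rangle=\chi_\psi(g)^\varepsilon\qquad(\psi\in Z^1(F,\wh K)),
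\end{equation}
with a sign $\varepsilon$ that depends only on normalizations. For tori this is the compatibility of cup products with connecting maps. A $z$-extension reduces the general case to tori, as in the definition of $\chi_\psi$.

A representation $\pi\in\Irr(G'(F))$ is \emph{unipotent} if it contains a unipotent representation of the reductive quotient of a parahoric subgroup. It is \emph{essentially unipotent} if a twist by an element of $X(G)$ is unipotent. An L-parameter is \emph{unipotent} if a conjugate is trivial on $I$, and \emph{essentially unipotent} if its image in $\wh G_\ad\rtimes W_F$ is unipotent.

We write $\Irr(G'(F))_\euc$ for the set of essentially unipotent supercuspidal representations. The set $\Phi_\mathrm{e}(G;[z])_\euc$ consists of the $\wh G$-classes of cuspidal pairs $(\phi,\rho)$, in the sense of \cite[Definition 6.9]{AMS}, where $\phi$ is essentially unipotent and $\rho\in\Irr(\cS_\phi^+)$ is \emph{relevant}: $Z(\wh{\ol G})^+$ acts on it by $\langle z,-\rangle$. This set does not change when $Z$ is enlarged.

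\subsection{The desiderata}

Let $f\colon G\to H$ have abelian kernel and cokernel, and suppose that the induced isomorphism $G_\ad\to H_\ad$ preserves the pinnings. Let $z$ be a rigid cocycle of $G$, and let $z'={}^hf(z)$ with $h\in H(\ol F)$. Then $\Ad(h)\circ f\colon G_z\to H_{z'}$ is defined over $F$.

\begin{condition}\label{c:funct}
For $\pi\in\Irr(G_z(F))_\euc$ and $\pi'\in\Irr(H_{z'}(F))_\euc$, we have $\pi\subset\pi'$ if and only if, up to conjugacy, $\phi_\pi=\wh f\circ\phi_{\pi'}$ and $\rho_{(z',\pi')}\subset\rho_{(z,\pi)}$.
\end{condition}

\begin{condition}\label{c:twist}
The parameter of $\chi_\psi\otimes\pi$ is $[\psi\phi_\pi,\rho_{(z,\pi)}]$.
\end{condition}

\begin{condition}\label{c:rigid}
For $y\in Z^1(\W,Z)$, replacing $z$ by $yz$ keeps $\phi=\phi_\pi$ and gives $\rho_{(yz,\pi)}=\langle y,\partial_\phi(-)\rangle\otimes\rho_{(z,\pi)}$.
\end{condition}

\begin{remark}
We have made explicit two conventions that the statements require. First, characters must be trivial on $G'_\scn(F)$: the nontrivial characters of $\SL_1(D)$, for a division algebra $D$, have no counterpart in $H^1(W_F,Z(\wh G))$. Second, $f$ must respect the pinnings, which can be arranged by transporting the pinning along $f$. Otherwise Condition \ref{c:funct}, applied to conjugation by a similitude, would give the same enhanced parameter to the two unipotent supercuspidal representations of $\mathrm{Sp}_4(F)$.
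\end{remark}

\section{Reduction to adjoint and simply connected groups}\label{sec:red}

\subsection{Types and families}\label{ssec:types}

Let $x$ be a vertex of the reduced building of $G'$. The reductive quotients at $x$ for $G'_\scn$, $G'$ and $G'_\ad$ have a common adjoint group $\mathsf G_x$. Pulling back identifies their cuspidal unipotent representations with those of $\mathsf G_x(k)$ \cite[Section 3]{Lus78}. A \emph{type} is a pair $(x,\sigma)$ with $\sigma$ such a representation.

The unipotent supercuspidal representations of $G'(F)$ are the $\cind_{G'(F)_x}^{G'(F)}\sigma'$, where $\sigma'$ is irreducible and contains some $\sigma$. The pair $(x,\sigma')$ is unique up to conjugacy \cite[Section 6]{MP}, \cite{Mor96}. For $G'_\scn$ the stabilizer of $x$ is the parahoric subgroup, so $\sigma'=\sigma$.

\begin{lemma}\label{lem:ext}
Let $(x,\sigma)$ be a type.
\begin{enumerate}
\item If $G_\ad$ is $F$-simple, every $F$-automorphism of $G'_\ad$ that fixes $x$ also fixes $\sigma$. Hence $G'_\ad(F)_x$ fixes $\sigma$ for any $G$.
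\item The representation $\sigma$ extends to a representation $\wt\sigma$ of the stabilizer of $(x,\sigma)$ in $\Aut_F(G'_\ad)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a cuspidal unipotent representation $\sigma$ of a $k$-simple adjoint group $\mathsf H$ extends to $\Aut_k(\mathsf H)=\mathsf H(k)\rtimes D$, where $D$ is the group of pinned automorphisms. For $A_1(2)$, $A_1(3)$, $B_2(2)$ and $G_2(2)$ the group $D$ is trivial. For ${}^2A_2(2)$ it has order two and $\sigma$ is unique.

Otherwise the derived group $\mathsf S$ of $\mathsf H(k)$ is a simple group of Lie type. The restriction $\sigma|_{\mathsf S}$ is irreducible, and $\sigma$ is its only unipotent extension. By \cite[Theorems 2.4 and 2.5]{Mal}, a unipotent character of $\mathsf S$ extends to its stabilizer in $\Aut(\mathsf S)$, and this stabilizer is all of $\Aut(\mathsf S)$ apart from a list of non-cuspidal exceptions. So $D$ fixes $\sigma$, and $\lambda\sigma$ extends to $\mathsf H(k)\rtimes D$ for some character $\lambda$ of $\mathsf H(k)/\mathsf S$. Since $\lambda\sigma$ determines $\lambda$, the character $\lambda$ is $D$-invariant and extends too. Hence $\sigma$ extends.

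The stabilizer of $\sigma$ in $\Aut_k(\mathsf G_x)$ is a product of wreath products $\Aut_k(\mathsf H)\wr\mathfrak S_m$. These act on tensor powers of the extensions just found, which proves (2).

A $k$-simple group has at most one cuspidal unipotent representation unless it is of exceptional type or of type ${}^3D_4$. If $G_\ad$ is $F$-simple, the connected affine diagrams show that $\mathsf G_x$ has at most one factor of these types. An automorphism preserves that factor, so (1) follows.
\end{proof}

We fix the extensions $\wt\sigma$. The Kottwitz map embeds the quotient of $G'(F)_x$ by its parahoric subgroup in an abelian group. So the members of $\Irr(G'(F))_\euc$ are the representations
\begin{equation}\label{eq:pi}
\chi\otimes\cind_{G'(F)_x}^{G'(F)}\wt\sigma,\qquad\chi\in X(G),
\end{equation}
and the unipotent ones are obtained from weakly unramified $\chi$. For a fixed type, two characters give the same representation exactly when they agree on $G'(F)_x$. By Mackey's formula, the restriction of \eqref{eq:pi} to $G'_\scn(F)$ is multiplicity free, and its constituents are the $G'(F)$-conjugates of $\cind\sigma$.

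We turn to parameters. Put $Z_\scn=Z(G_\scn)$, so that $\wh Z_\scn=Z(\wh G_\scn)$. Let $U\subset Z^1(F,\wh Z_\scn)$ be generated by the unramified cocycles and the coboundaries. The groups $\wh M=\wh G_\scn^I$ and $\wh G_\ad^I$ are connected and semisimple \cite[Proposition 4.1]{Hai15}, so the first covers the second. Therefore a parameter $\ol\phi$ of $G_\scn$ that is trivial on $I$ lifts to a parameter $\phi_0$ of $G_\ad$ that is trivial on $I$.

If $g(\eta\phi_0)g^{-1}$ is trivial on $I$ for a central cocycle $\eta$, then the image of $g$ in $\wh G_\ad$ is $I$-fixed, so $g\in\wh Z_\scn\wh M$ and $\eta\in U$. Thus the unipotent lifts of $\ol\phi$ form one $U$-orbit. For discrete $\ol\phi$, put $S_0=Z_{\wh G_\scn}(\phi_0)$ and $S=\cS^+_{\ol\phi}$. The same argument gives $S=\wh Z_\scn\cdot(S\cap\wh M)$, and we have an exact sequence
\[
1\to S_0\to S\xrightarrow{\partial_\phi}U.
\]
For any $G$, an essentially unipotent parameter has the form $\phi=\psi\phi_0$ with $\psi\in Z^1(W_F,Z(\wh G))$. By definition, cuspidality of an enhancement depends only on its restriction to $S_0$.

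Let $\Pi_\scn$ be the set of $G_\scn(\ol F)$-classes of pairs $(z,\pi)$, where $z\in Z^1(u\to\W,Z_\scn\to G_\scn)$ and $\pi$ is a unipotent supercuspidal representation of $G_{\scn,z}(F)$. Let $\Phi_\scn$ be the set of classes of unipotent cuspidal enhanced parameters of $G_\scn$. Define $\Pi_\ad$ and $\Phi_\ad$ in the same way, with $Z=1$. Three groups act.
\begin{itemize}
\item The group $\Theta$ of pinned $F$-automorphisms of $G_\scn$ acts on all four sets.
\item The group $X=U/B^1(F,\wh Z_\scn)$ of weakly unramified characters acts on $\Pi_\ad$ and $\Phi_\ad$ by twisting.
\item The group $Y=H^1(\W,Z_\scn)$ acts on $\Pi_\scn$ by $y[z,\pi]=[yz,\pi]$, and on $\Phi_\scn$ by $y[\ol\phi,\rho]=[\ol\phi,\langle y,\partial_\phi(-)\rangle\otimes\rho]$.
\end{itemize}
Both $\Pi_\scn/Y$ and $\Pi_\ad/X$ are the set of isomorphism classes of inner twists with a type. By (D2), $Y$ supplies all characters of the abelian group $S/S_0$. So both $\Phi_\scn/Y$ and $\Phi_\ad/X$ are the set of classes of pairs $(\ol\phi,\rho_0)$ with $\rho_0\in\Irr(S_0)$ cuspidal. We call these classes \emph{families}. The next theorem is proved in Section \ref{sec:equiv}.

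\begin{theorem}\label{thm:key}
\begin{enumerate}
\item There are an $X\rtimes\Theta$-equivariant bijection $\LLC_\ad\colon\Pi_\ad\to\Phi_\ad$ and a $Y\rtimes\Theta$-equivariant bijection $\LLC_\scn\colon\Pi_\scn\to\Phi_\scn$. They send $[z,\pi]$ to a parameter relevant to $z$, and they induce the same bijection on families.
\item If $[\phi_0,\rho_0]\in\Phi_\ad$, then $\rho_0$ has multiplicity at most one in every irreducible representation of $S$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main1}}

Fix such bijections for one pinned simply connected group in each isomorphism class, and transport them to the others. By $\Theta$-equivariance the result does not depend on the pinned isomorphisms used.

Let $C=Z(G)^\circ$ and $G_1=G_\scn\times C$, and let $K$ be the kernel of $G_1\to G$. Enlarge $Z$ so that its preimage is $Z_1=Z_\scn\times C[m]$ for some $m$. Then $\wh{\ol G}=\wh G_\scn\times\wh{\ol C}$ with $\ol C=C/C[m]$. If $\phi_1$ is the image for $G_1$ of a discrete parameter $\phi=\psi\phi_0$, then
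\[
S_0\subset\cS_\phi^+\subset S_1:=\cS^+_{\phi_1}=S\times\pi_0\wh{\ol C}{}^+ .
\]
The subgroup $\cS^+_\phi$ is the kernel of
\begin{equation}\label{eq:partial}
\partial\colon S_1\to Z^1(F,\wh K),\qquad s\phi s^{-1}=\partial s\cdot\phi,
\end{equation}
which is $\partial_{\phi_1}$ followed by $\wh Z_1\to\wh K$. By (D1) and (D2), rigid cocycles of $G$ lift to $G_1$ and elements of $Z^1(\W,Z)$ lift to $Z^1(\W,Z_1)$, because the dual maps are injective.

Fix $z$. A \emph{presentation} is a tuple $(z_1,\pi_\scn,\pi_\ad,\chi)$, where $z_1=(z_\scn,z_C)$ lifts $z$, $\pi_\scn\subset\pi_\ad$ are unipotent supercuspidal representations of $G'_\scn(F)$ and $G'_\ad(F)$, and $\chi\in X(G)$. It defines an object on each side.
\begin{itemize}
\item Let $\pi$ be the unique constituent of $\chi\otimes\pi_\ad|_{G'(F)}$ that contains $\pi_\scn$.
\item Write $\chi=\chi_\psi$, $\LLC_\ad(\pi_\ad)=[\phi_0,\rho_0]$ and $\LLC_\scn[z_\scn,\pi_\scn]=[\ol\phi,\rho_\scn]$, where $\ol\phi$ is the image of $\phi_0$ and $\rho_0\subset\rho_\scn$. Put $\phi=\psi\phi_0$ and $\rho_1=\rho_\scn\boxtimes\langle z_C,-\rangle$. Let $\rho$ be the constituent of $\rho_1|_{\cS_\phi^+}$ that contains $\rho_0$. It is unique by Theorem \ref{thm:key}(2).
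\end{itemize}
The class $[\phi,\rho]$ does not depend on the representatives, and it is relevant to $z$ by (D1).

Every $\pi$ has a presentation by \eqref{eq:pi}. So does every $[\phi,\rho]\in\Phi_\mathrm{e}(G;[z])_\euc$. Indeed, write $\phi=\psi\phi_0$ and choose irreducible representations $\rho_0\subset\rho\subset\rho_1$. Then $\rho_1$ comes from a pair $(z_1,\pi_\scn)$. By (D1) the image of $z_1$ is cohomologous to $z$, and after conjugation it equals $z$.

Consider two moves on presentations.
\begin{enumerate}[label=(M\arabic*)]
\item Replace $(\pi_\ad,\chi)$ by $(\eta\pi_\ad,\chi\eta^{-1})$ with $\eta\in X$.
\item Replace $(z_1,\pi_\scn)$ by a pair that lies over $z$ and is $G_1(\ol F)$-conjugate to $(yz_1,\pi_\scn)$ for some $y\in Z^1(\W,K)$.
\end{enumerate}

\begin{lemma}
Two presentations define the same $\pi$ if and only if they are related by these moves, and if and only if they define the same $[\phi,\rho]$.
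\end{lemma}

\begin{proof}
Move (M1) changes neither object.

\emph{The group side.} An element of $G_1(\ol F)$ takes one lift of $z$ to another exactly when its image lies in $G'(F)$. So (M2) allows us to choose any lift and to conjugate $\pi_\scn$ by any element of $G'(F)$, and it preserves $\pi$. If two presentations give the same $\pi$, we can make $(z_1,\pi_\scn)$ agree by (M2), and then make $\pi_\ad$ agree by (M1). Now $\chi'/\chi$ is a character of $G'(F)/G'(F)_xG'_\scn(F)$. This group embeds in
\begin{equation}\label{eq:Q}
Q=G'_\ad(F)/G'_\ad(F)_xG'_\scn(F),
\end{equation}
so $\chi'/\chi$ extends to some $\eta\in Q^*\subset X$. Since $\eta$ fixes $\pi_\ad$, one more move (M1) makes the presentations equal.

\emph{The Galois side.} By $Y$-equivariance and (D2), move (M2) multiplies $\rho_1$ by $\langle y,\partial(-)\rangle$. These are exactly the characters of the abelian group $S_1/\cS_\phi^+$. In particular (M2) preserves $\rho$.

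Suppose that two presentations give the same class, and choose representatives so that they give the same pair $(\phi,\rho)$. Both $\rho_1$ and $\rho_1'$ contain $\rho$, so they differ by a character of $S_1/\cS^+_\phi$. By (M2) and the injectivity of $\LLC_\scn$, we can make $(z_1,\pi_\scn)$ agree. Both $\phi_0$ and $\phi_0'$ are unipotent lifts of $\ol\phi$, so by (M1) we can make $\phi_0$ and $\psi$ agree. Finally $\rho_0'={}^s\rho_0$ for some $s=(s_\scn,s_C)$ centralizing $\phi$. The class $\eta\in X$ of $\partial_\phi s_\scn$ then has trivial image in $X(G)$, and $[\phi_0,\rho_0']=\eta^{-1}[\phi_0,\rho_0]$. This is again a move (M1).
\end{proof}

Thus $\pi\mapsto[\phi,\rho]$ is a well-defined bijection. It does not depend on $m$, and it is compatible with replacing $z$ by ${}^gz$. Each of $\pi$ and $\phi$ is unipotent exactly when some presentation has $\chi$ weakly unramified. Condition \ref{c:twist} follows by changing $\chi$. Condition \ref{c:rigid} follows by multiplying $z_1$ by a lift of $y$.

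For Condition \ref{c:funct} we may take $z'=f(z)$, identify $G_\scn$ with $H_\scn$, and use the same $m$ for both groups. Note that $f$ maps $Z(G)^\circ$ into $Z(H)^\circ$. A \emph{common presentation} is a pair
\[
(z_1,\pi_\scn,\pi_\ad,f^*\chi)\ \text{ for $G$},\qquad(f(z_1),\pi_\scn,\pi_\ad,\chi)\ \text{ for $H$}.
\]
The representation $\rho_1$ for $H$ is then the pullback of that for $G$. We claim that each side of Condition \ref{c:funct} is equivalent to the existence of a common presentation.

Given one, $\pi$ and $\pi'$ are the subrepresentations of $\chi\otimes\pi_\ad$ generated by the unique copy of $\pi_\scn$, so $\pi\subset\pi'$. Likewise $\phi=\wh f\circ\phi'$, and $\rho$ and $\rho'$ are generated by the unique copy of $\rho_0$ in $\rho_1$, so $\rho'\subset\rho$. Conversely, an inclusion $\pi\subset\pi'$ extends to a chain $\pi_\scn\subset\pi\subset\pi'\subset\chi\otimes\pi_\ad$. If $\phi=\wh f\circ\phi'$ and $\rho'\subset\rho$, write $\phi'=\psi\phi_0$ and choose a chain $\rho_0\subset\rho'\subset\rho\subset\rho_1$. Either chain gives a common presentation. This proves Theorem \ref{thm:main1}, given Theorem \ref{thm:key}.\qed

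\section{Equivariance}\label{sec:equiv}

All the objects in Theorem \ref{thm:key} decompose as products over the $F$-simple factors, which $\Theta$ permutes. It is enough to treat one pinned $F$-simple group in each isomorphism class, and then to transport and multiply the bijections. So let $G=G_\scn=\Res_{F'/F}G_0$ with $G_0$ absolutely simple, and put $Z=Z_\scn$.

Put $\Omega=(\wh Z^I)^*$, and let $\Delta$ be the set of nodes of the affine Dynkin diagram of $G$ over $F^\ur$. We write $\theta$ for the action of $\Fr$ on $\wh M$, $\Omega$ and $\Delta$. An element $t$ of $\Pi_\scn$ or $\Phi_\scn$ has a character $\zeta_t\in\wh Z^*$, namely $\langle z,-\rangle$ or the central character of the enhancement. Let $\omega_t\in\Omega$ be its restriction to $\wh Z^I$. If $c$ is an $I$-fixed element of a finite Galois module, $\psi_c$ denotes the unramified cocycle with $\psi_c(\Fr)=c$.

\subsection{Normalized rigidifications}

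Let $E/F$ be unramified of degree $m$, and let $\W^E\subset\W$ be the preimage of the Galois group of $E$. The points of $Z_E=\Res_{E/F}Z$ are the functions $f\colon\Z/m\to Z$. The Galois action is $(wf)(i)=w(f(i-|w|))$, where $|\cdot|\colon\Gamma\to\Z/m$ is the unramified homomorphism with $|\Fr|=1$. The module $\wh Z_E$ has the same description. For $c\in\wh Z^I$, let $c[i]\in\wh Z_E$ have value $c$ at $i$ and value $1$ elsewhere.

By Shapiro's lemma, each $\beta\in H^1(\W^E,Z)$ arises from a unique $\wt\beta\in H^1(\W,Z_E)$ by restricting and evaluating at $0$. Define $\nu(\beta)\in\Omega$ by
\[
\nu(\beta)(c)=\langle\wt\beta,\psi_{c[0]}\rangle .
\]
By functoriality, $\nu$ is a $\Theta$-equivariant homomorphism, and it is compatible with restriction to a larger $E$. For $y\in Y$ we get $\nu(y)(c)=\langle y,\psi_c\rangle$.

The quotient $\W/\W^E$ acts on $H^1(\W^E,Z)$. If $\beta|_u$ is defined over $F$, then
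\begin{equation}\label{eq:frob}
\nu(\Fr\,\beta)(\theta c)=\nu(\beta)(c)\cdot\langle\beta|_u,c\rangle^{-1}.
\end{equation}
Indeed, $\Fr\,\beta$ arises from $\wt\beta$ by evaluating at $1$. Functoriality for the shift of $Z_E$ shows that the left side is $\langle\wt\beta,\psi_{(\theta c)[1]}\rangle$. Now $(\theta c)[1]=\Fr(c[0])$, so $\psi_{(\theta c)[1]}=\psi_{c[0]}\cdot\partial(c[0])^{-1}$. Since $\wt\beta|_u$ is $\beta|_u$ followed by the diagonal map, (D2) gives \eqref{eq:frob}.

For $g\in G(\ol F)$ with image in $G_\ad(E)$, let $\beta_g(w)=gw(g)^{-1}$ for $w\in\W^E$, and put $\kappa(g)=\nu(\beta_g)$. This defines a homomorphism $\kappa\colon G_\ad(F^\ur)\to\Omega$. It commutes with $\Theta$, and with Frobenius by \eqref{eq:frob}. The $\psi_{c[0]}$ represent all unramified classes in $H^1(F,\wh Z_E)$. By \eqref{eq:tate} for $\Res_{E/F}G$, the map $\kappa$ therefore has the same kernel as the Kottwitz map. The image of the latter has order $|\Omega|$ \cite[Section 7]{Kot}, so $\kappa$ is onto. The action of $G_\ad(F^\ur)$ on $\Delta$ thus defines, through $\kappa$, an action of $\Omega$.

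\begin{lemma}\label{lem:label}
There is a $\Theta$-equivariant map $t\mapsto\bx_t$ from $\Pi_\scn$ to subsets of $\Delta$ with the following properties.
\begin{enumerate}
\item The set $\bx_t$ is an orbit of the permutation $\theta\circ\omega_t$.
\item We have $\bx_{yt}=\nu(y)^{-1}\bx_t$ for $y\in Y$.
\item If $\gamma\in Y\rtimes\Theta$ satisfies $\zeta_{\gamma t}=\zeta_t$ and $\bx_{\gamma t}=\bx_t$, then $\gamma t=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the image of $z$ in $Z^1(F,G_\ad)$ is unramified. Then $z$ restricts to a cocycle $\beta_z\in Z^1(\W^E,Z)$ for large $E$. Call $z$ \emph{normalized} if also $\nu(\beta_z)=1$. Replacing $z$ by ${}^gz$, for $g$ with image in $G_\ad(F^\ur)$, multiplies $\nu(\beta_z)$ by $\kappa(g)$. Since $H^1(F^\ur,G_\ad)=1$ by Steinberg's theorem, every class has a normalized representative. An isomorphism $g$ between two normalized cocycles has image in $G_\ad(F^\ur)$ and satisfies $\kappa(g)=1$.

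Represent $t$ by a normalized $z$ and a type $(x,\sigma)$. Over $F^\ur$ the groups $G_z$ and $G$ coincide. Let $\bx_t\subset\Delta$ be the set of nodes that label the facet containing $x$. By the previous paragraph, $\bx_t$ is well defined and $\Theta$-equivariant. To normalize $yz$ we must conjugate by an element with $\kappa(g)=\nu(y)^{-1}$, which gives (2).

Let $w_0\in\W$ lift $\Fr$, and put $b=z(w_0)$. For $w\in\W^E$, expanding $z(ww_0)$ in two ways gives $z(w)w(b)=b\,w_0(z(w_0^{-1}ww_0))$. That is, $\Fr\,\beta_z=\beta_z\beta_b^{-1}$. By \eqref{eq:frob} we get $\kappa(b)=\theta(\omega_t)$. So the Frobenius of $G_z$ acts on $\Delta$ as $\theta(\omega_t)\circ\theta=\theta\circ\omega_t$. The $G_z(F)$-orbits of vertices correspond bijectively to the orbits of this Frobenius on $\Delta$ \cite[Section 2.5]{Tits}. This gives (1).

In (3), write $\gamma=ya$. By (D1) there is $g$ with ${}^g(y\cdot a(z))=z$. Then $\gamma t$ is represented by $z$ and the image of $(x,\sigma)$ under the $F$-automorphism $\Ad(g)\circ a$ of $G_z$. Since $\bx_{\gamma t}=\bx_t$, we can change $g$ by an element of $G_z(F)$ so that this automorphism fixes $x$. It then fixes $\sigma$ by Lemma \ref{lem:ext}(1).
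\end{proof}

\subsection{Automorphisms that act like Frobenius}\label{ssec:frob}

Let $\Theta_0\subset\Theta$ consist of the elements that act on $\wh M$ as a power of $\theta$. The group $\wh M$ inherits a pinning preserved by $\theta$ and $\Theta$, and its diagram is obtained by folding along $I$ \cite[Section 4]{Hai15}. The $d$ components of this diagram are permuted transitively by $\theta$. So, up to a power of $\theta$, an element of $\Theta$ is given by a symmetry of one component that commutes with $\theta^d$. A properly folded component has no symmetry, and a nontrivial symmetry of a connected diagram generates its own centralizer. Hence $\Theta=\Theta_0$ unless $G_0$ is split of type $A$, $D$ or $E_6$. In those cases
\[
\Theta=\Theta_0\times\Out(G_0),\qquad\Theta_0=\Aut(F'/F).
\]

\begin{proposition}\label{prop:frob}
Let $a\in\Theta_0$. For each $\zeta\in\wh Z^*$ there is $y\in Y$ such that $ya$ fixes every element of $\Pi_\scn$ and of $\Phi_\scn$ with character $\zeta$. Moreover, $a$ acts trivially on $\Pi_\ad$ and $\Phi_\ad$.
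\end{proposition}

\begin{proof}
Let $a$ act on $\wh M$ as $\theta^{-j}$ with $j\ge0$. By (D2) there is $y\in Y$ with
\[
\langle y,\psi\rangle=\zeta(\psi(\Fr^j))\ \text{ for unramified $\psi$},\qquad
\langle y,\partial c\rangle=\zeta(c)\,\zeta(a^{-1}c)^{-1}\ \text{ for $c\in\wh Z$}.
\]
These prescriptions are consistent: if $\partial c$ is unramified, then $c\in\wh Z^I$ and $a^{-1}c=\theta^jc$.

Let $t\in\Pi_\scn$ have character $\zeta$. The second formula says that $\zeta_{yat}=\zeta$. The first says that $\nu(y)=\prod_{i=0}^{j-1}\theta^{-i}(\omega_t)$, so $\theta^j\circ\nu(y)=(\theta\circ\omega_t)^j$ on $\Delta$. On the standard apartment over $F^\ur$, the map $a\,\Fr^j$ has finite order and trivial linear part, so it is the identity. Hence $a$ acts on $\Delta$ as $\theta^{-j}$, and
\[
\bx_{yat}=\nu(y)^{-1}\theta^{-j}\bx_t=(\theta\circ\omega_t)^{-j}\bx_t=\bx_t .
\]
By Lemma \ref{lem:label}(3), $ya$ fixes $t$. The automorphism $\Ad(g)\circ a$ in the proof of that lemma fixes $(x,\sigma)$, so it fixes the representation $\cind\wt\sigma$ of $G'_\ad(F)$. As $a$ acts trivially on $X$, it acts trivially on $\Pi_\ad$.

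Let $[\ol\phi,\rho]\in\Phi_\scn$ have character $\zeta$. Take $\phi_0$ trivial on $I$, and write $\phi_0(\Fr^j)=h\rtimes\Fr^j$. The element $v=h\rtimes a^{-1}$ acts on $\wh M$ as $\phi_0(\Fr^j)$ does. So it fixes $\phi_0$ and centralizes $S_0$, which shows that $a$ acts trivially on $\Phi_\ad$. For $s\in S\cap\wh M$ we have $vsv^{-1}=\partial_\phi s(\Fr^j)^{-1}\cdot s$, and therefore
\[
\rho(vsv^{-1})=\langle y,\partial_\phi s\rangle^{-1}\rho(s).
\]
The second formula for $y$ gives the same identity for $s\in\wh Z$, so it holds on all of $S$. This says that $ya$ fixes $[\ol\phi,\rho]$.
\end{proof}

\subsection{Adjoint groups}

The following is the only case of the correspondence that we quote.

\begin{theorem}[{\cite[Theorem 1(b),(f)]{Sol23}, \cite[Theorem 2(2),(3)]{FOS}}]
For an adjoint group there is an $X$-equivariant bijection $\Pi_\ad\to\Phi_\ad$ that respects relevance. For a split simple adjoint group it can be taken equivariant for diagram automorphisms as well.
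\end{theorem}

These references use representations of $\wh ZS_0$ with a prescribed character on $\wh Z$, which we identify with their restrictions to $S_0$. If their normalization of relevance or of $\psi\mapsto\chi_\psi$ is inverse to ours, we compose with $\rho\mapsto\rho^\vee$ or $\pi\mapsto\pi^\vee$.

If $\Theta=\Theta_0$, let $\LLC_\ad$ be the first bijection. Otherwise take the second one for $G_{0,\ad}$ over $F'$, and transfer it by Shapiro's lemma. In both cases $\LLC_\ad$ is $X\rtimes\Theta$-equivariant by Proposition \ref{prop:frob}.

Fix matching families. Let $\cO\subset\Pi_\scn$ and $\cO^\vee\subset\Phi_\scn$ be the corresponding $Y$-orbits, containing a type $(x,\sigma)$ and lying over $(\phi_0,\rho_0)$ respectively. Let $N$ be the stabilizer of $\rho_0$ in $S$. The group $Q$ of \eqref{eq:Q} is the quotient of $\Omega^\theta$ by the stabilizer of $\bx_t$, for $t\in\cO$. The stabilizer in $X$ of a member of the family is $Q^*$ on the group side, and the image of $\partial_\phi(N)$ on the Galois side. So the equivariance of $\LLC_\ad$ gives
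\begin{equation}\label{eq:stab}
N/\wh ZS_0\cong\partial_\phi(N)/B^1(F,\wh Z)=Q^*.
\end{equation}

We will twice need the case where $G_0$ is split of type $D_n$. Then $\wh G_\scn$ is induced from $\Spin_{2n}$. Let $\pr\colon\wh G_\scn\to\Spin_{2n}$ be the projection at the identity coset, and let $q$ be its composite with $\Spin_{2n}\to\SO_{2n}$. By Shapiro's lemma, $\phi_0$ corresponds to a parameter $\phi'$ over $F'$. The map $\pr$ identifies $S_0$ and $S/\wh Z$ with the centralizers of $\phi'$ in $\Spin_{2n}$ and $\mathrm{PSO}_{2n}$, and $X$ with $Z(\Spin_{2n})$.

Since $\phi'$ is discrete and unramified, $\C^{2n}=V_+\oplus V_-$, where Frobenius acts on $V_\pm$ by $\pm1$. Each $V_\pm$ is a multiplicity-free sum of odd-dimensional irreducible representations of $\SL_2(\C)$. So the centralizer of $\phi'$ in $\mathrm O_{2n}$ is an abelian group $D_+\times D_-$, with $D_\pm\subset\mathrm O(V_\pm)$, and it contains an element of determinant $-1$. For $s\in S$, the element $q(s)$ commutes with Frobenius if $\partial_\phi s$ lies in $\mu=\Ker(\Spin_{2n}\to\SO_{2n})\subset X$. Otherwise it interchanges $V_+$ and $V_-$.

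\begin{lemma}\label{lem:mult}
The representation $\rho_0$ extends to $N$.
\end{lemma}

\begin{proof}
Extend $\rho_0$ to $\wh ZS_0$ by scalars. This extension is $N$-invariant, so \eqref{eq:stab} finishes the proof when $Q$ is cyclic.

Otherwise $G_0$ is split of type $D_n$ and $Q=\Omega^\theta$. The Frobenius of $F'$ acts on the affine diagram of the inner twist of $G_0$ through the class of that twist in $\Omega^\theta$. This class fixes $\bx_t$, so it is trivial. Hence $\rho_0$ is trivial on the centre and factors through $q(S_0)$. Centralizers of semisimple elements in $\Spin_{2n}$ are connected, so $q(S_0)=D_+^1\times D_-^1$, where $D^1_\pm=D_\pm\cap\SO(V_\pm)$.

Since $Q^*=X$, some element of $q(N)$ interchanges $V_+$ and $V_-$. Identifying these spaces, we get $q(N)\subset D_+\wr\mathfrak S_2$, and the $N$-invariance of $\rho_0$ gives $\rho_0=\lambda\boxtimes\lambda$. Extend $\lambda$ to the abelian group $D_+$. Then $\lambda\boxtimes\lambda$ extends to $D_+\wr\mathfrak S_2$.
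\end{proof}

As $S/S_0$ is abelian, the irreducible representations of $S$ above $\rho_0$ are the ones induced from extensions of $\rho_0$ to $N$. This proves Theorem \ref{thm:key}(2).

\subsection{Simply connected groups}

By the last paragraph, the stabilizer in $Y$ of a point of $\cO^\vee$ is the annihilator of $\partial_\phi(N)$. On the group side, $y$ fixes $[z]$ exactly when $y\in H^1(F,Z)$. Then $y=\partial g$ with $g\in G'_\ad(F)$, and $y$ acts as conjugation by $g^{-1}$. So the stabilizer of a point of $\cO$ is $\partial(G'_\ad(F)_x)$. By \eqref{eq:tate} and \eqref{eq:stab}, the two stabilizers are equal.

Under $t\mapsto\zeta_t$, both orbits map onto the set of characters of $\wh Z$ whose restriction to $\wh Z^\Gamma$ is the class of the inner twist. Therefore the set
\[
\mathcal I=\{\text{$Y$-equivariant bijections $\cO\to\cO^\vee$ that preserve $\zeta$}\}
\]
is a $Q$-torsor. Let $B\subset\Theta$ be the stabilizer of the family. It suffices to find a $B$-fixed point of $\mathcal I$: we then choose one for a single family in each $\Theta$-orbit and transport it to the others.

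By Proposition \ref{prop:frob}, $\Theta_0$ lies in $B$ and acts trivially on $\mathcal I$. So we may assume that $G_0$ is split and $B=\Theta_0\times B_1$ with $1\neq B_1\subset\Out(G_0)$. The obstruction to a fixed point lies in $H^1(B_1,Q)$.

In type $A$, only the anisotropic inner twists have a type, because $\mathrm{PGL}_m$ over a finite field has no cuspidal unipotent representation for $m>1$. So $Q=1$. In type $E_6$, the orders of $B_1$ and $Q$ are coprime.

In type $D_n$, the group $Q$ is a 2-group, so it is enough to find a fixed point for an involution $\tau$ generating a Sylow 2-subgroup of $B_1$. Label the diagram so that $\tau$ exchanges the two end nodes of one fork and fixes the other nodes. The class $\zeta_0\in Z(\Spin_{2n})^*$ of the inner twist is fixed by $\tau$, and so is $\zeta=\zeta_0\circ\pr$.

Let $t\in\cO$ have character $\zeta$. The element $(\theta\circ\omega_t)^d\in\Omega^\theta$ is fixed by $\tau$. So on each component of $\Delta$ it is either trivial or exchanges the two end nodes of each fork. It follows that $\tau\bx_t=\bx_t$, except possibly when $(\theta\circ\omega_t)^d=1$ and $\bx_t$ consists of end nodes.

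In that exceptional case $\mathsf G_x$ comes from a split group of type $D_n$, which has a cuspidal unipotent representation only if $n$ is an even square. Then $Q=\Omega^\theta$ is the free module $\mathbb F_2[\langle\tau\rangle]$, and $H^1(\langle\tau\rangle,Q)=0$.

In the remaining case, Lemma \ref{lem:label}(3) shows that $\tau$ fixes every point of $\cO$ with character $\zeta$. These points form a $Q$-torsor, so $\tau$ acts trivially on $Q$, and $Q^*\subset X^\tau=\mu$. By \eqref{eq:stab} we get $q(N)\subset D_+\times D_-$.

Let $[\ol\phi,\rho]\in\cO^\vee$ have character $\zeta$. Being fixed by $\tau$, the character $\zeta_0$ is trivial on $\mu$, so $\rho$ factors through $q(S)$. Its trace vanishes outside $q(N)$, because $\rho$ is induced from the normal subgroup $N$. Extend $q$ to $\wh G_\scn\rtimes\langle\tau\rangle\to\mathrm O_{2n}$. By Shapiro's lemma, an element of $D_+\times D_-$ of determinant $-1$ equals $\pm q(v)$ for some $v\in\wh G_\scn\rtimes\tau$ fixing $\ol\phi$. As $D_+\times D_-$ is abelian, $q(v)$ centralizes $q(N)$, so $v$ preserves the trace of $\rho$. Thus $\tau$ also fixes every point of $\cO^\vee$ with character $\zeta$, and it acts trivially on $\mathcal I$.

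This proves Theorem \ref{thm:key}, and with it Theorem \ref{thm:main1}.\qed

\section{Disconnected groups}\label{sec:disc}

The argument in this section applies to any family of bijections as in Theorem \ref{thm:main1}. Let $A$ act on $G$ preserving the pinning. We take $Z$ as in Section \ref{sec:red}, so it is $A$-stable. The group
\[
\wt G'(F)=\{g\rtimes a\in G(\ol F)\rtimes A\mid{}^ga(z)=z\}
\]
is an extension of the stabilizer $A^{[z]}$ of $[z]$ by $G'(F)$. The set $\Irr(\wt G'(F))_\euc$ consists of the irreducible representations that contain a member of $\Irr(G'(F))_\euc$.

Let $\wt\cS^+_\phi$ be the component group of the preimage of $Z_{\wh G\rtimes A}(\phi)$ in $\wh{\ol G}\rtimes A$. The set $\Phi_\mathrm{e}(\wt G;[z])_\euc$ consists of the $\wh G\rtimes A$-classes of pairs $(\phi,\wt\rho)$, where $\wt\rho\in\Irr(\wt\cS^+_\phi)$ contains some $\rho$ with $[\phi,\rho]\in\Phi_\mathrm{e}(G;[z])_\euc$.

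By Condition \ref{c:funct}, the bijection of Theorem \ref{thm:main1} is $A^{[z]}$-equivariant. Both sets in Theorem \ref{thm:main2} map onto its $A^{[z]}$-orbits. So we fix $\pi\leftrightarrow[\phi,\rho]$, and we must match the irreducible representations of $\wt G'(F)$ above $\pi$ with those of $\wt\cS_\phi^+$ above $\rho$. These are induced from the stabilizers of $\pi$ and $\rho$, which have the same image in $A$. We may therefore assume that $A$ fixes $[z]$, $\pi$ and $[\phi,\rho]$.

We recall the Clifford theory that we need. Let $\wt L$ be an extension of $A$ by $L$, and let $\pi$ be an invariant irreducible representation of $L$. A \emph{projective extension} of $\pi$ is a map $R$ on $\wt L$ that extends $\pi$ and satisfies $R(v)R(v')=\alpha(a,b)R(vv')$. Here $a,b\in A$ are the images of $v,v'$, and $\alpha$ is a normalized 2-cocycle. The irreducible representations of $\wt L$ above $\pi$ are then the $R\otimes r$, where $r$ runs over the irreducible projective representations of $A$ with cocycle $\alpha^{-1}$. If $J\subset\wt L$ maps onto $A$ and $\pi$ is compactly induced from $J\cap L$, then a projective extension on $J$ induces one on $\wt L$ with the same cocycle.

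We will construct projective extensions of $\pi$ and $\rho$ with cocycles $\alpha^\varepsilon$ and $\alpha$, where $\varepsilon$ is the sign in \eqref{eq:tate}. Theorem \ref{thm:main2} then follows by matching $r$ with $r$ if $\varepsilon=1$, and with its dual if $\varepsilon=-1$.

\subsection{Passing to a cover}

Write $\pi$ as in \eqref{eq:pi}, and let $J$ be the stabilizer of $(x,\sigma)$ in $\wt G'(F)$. By uniqueness of the inducing data, $J$ is an extension of $A$ by $G'(F)_x$. The representation $\wt\sigma$ pulls back to $J$. Since $J$ fixes both $\wt\sigma$ and $\chi\wt\sigma$ on $G'(F)_x$, we have
\begin{equation}\label{eq:inv}
a\chi=\chi\quad\text{on $G'(F)_x$, for all $a\in A$}.
\end{equation}

We may assume that $\chi$ has finite order. Indeed, every element of $X(G)$ is a character of finite order times an unramified character, so $X(G)$ modulo torsion is a $\Q$-vector space. The class of $\chi$ in it is $A$-invariant by \eqref{eq:inv}, since $G'(F)_xG'_\scn(F)$ has finite index. So this class is that of a norm $\prod_aa\chi'$. Such a norm extends to $\wt G'(F)$ through the transfer map. It is also represented by an $A$-fixed cocycle, and twisting $\phi$ by that cocycle changes neither $\wt\cS_\phi^+$ nor $\rho$. We may therefore divide $\chi$ by it.

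Now $\chi=\chi_\psi$ for a cocycle $\psi$ with values in $Z(\wh G)[n]$, for some $n$. Consider the $A$-equivariant isogeny
\[
p\colon G_1=G_\scn\times C\to G,\qquad(g,c)\mapsto gc^n .
\]
From now on $K$ is the kernel of $p$ and $Z_1=p^{-1}(Z)$. The dual of $p$ kills $Z(\wh G)[n]$, so $\psi\in Z^1(F,\wh K)$.

Choose a lift $z_1$ of $z$. If $g\in J$ lies over $a\in A$, lift it to $g_1\in G_1(\ol F)\rtimes a$ and write ${}^{g_1}z_1=y_gz_1$. The class $y_g\in H^1(\W,K)$ does not depend on $g_1$, and
\[
y_{gg'}=y_g\cdot a(y_{g'}).
\]
For $g\in G'(F)_x$ we have $y_g=\partial g$. By \eqref{eq:tate} and \eqref{eq:inv}, it follows that $\langle y_g,b\psi\rangle=\chi(g)^\varepsilon$ for all $b\in A$. Hence
\begin{equation}\label{eq:alpha}
\alpha(a,b)=\langle y_g,\,a(\psi/b\psi)\rangle\qquad(g\in J\text{ over }a)
\end{equation}
does not depend on $g$, and it equals $1$ if $a=1$ or $b=1$.

\subsection{The group side}

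Put $e(g)=\langle y_g,a\psi\rangle$ for $g\in J$ over $a$. If $g'$ lies over $b$, then
\[
\frac{e(g)e(g')}{e(gg')}
=\frac{\langle y_g,a\psi\rangle\,\langle y_{g'},b\psi\rangle}{\langle y_g,ab\psi\rangle\,\langle ay_{g'},ab\psi\rangle}
=\alpha(a,b).
\]
So $e^\varepsilon\,\wt\sigma$ is a projective extension of $\chi\wt\sigma$ to $J$ with cocycle $\alpha^\varepsilon$. It induces a projective extension of $\pi$ with the same cocycle.

\subsection{The Galois side}

\begin{lemma}\label{lem:extgal}
If $[\phi_0,\rho_0]\in\Phi_\ad$, then $\rho_0$ extends to the stabilizer of $(\phi_0,\rho_0)$ in $\wh G_\scn\rtimes\Theta$.
\end{lemma}

\begin{proof}
Group the $F$-simple factors, together with their enhanced parameters, by isomorphism class. The stabilizer is then a product of wreath products, so by taking tensor powers we may assume that $G_\ad$ is $F$-simple.

Take $\phi_0$ trivial on $I$, so that the stabilizer lies in $\wh M\rtimes\Theta$. It maps to the stabilizer $S'$ of $(\phi_0,\rho_0)$ in $\wh M\rtimes\Theta'$, where $\Theta'\subset\Aut(\wh M)$ is generated by $\Theta$ and $\theta$. The image $f$ of $\phi_0(\Fr)$ is central in $S'$. So $\rho_0$ has an $S'$-invariant extension to $S_0\langle f\rangle$, on which $f$ acts by a scalar. The quotient $S'/S_0\langle f\rangle$ embeds in $\Theta/\Theta_0$, which is a subgroup of $\mathfrak S_3$ by Section \ref{ssec:frob}. Its Schur multiplier is trivial, so $\rho_0$ extends to $S'$.
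\end{proof}

Let $[\phi_0,\rho_0]$ be the parameter of the representation $\cind\wt\sigma$ of $G'_\ad(F)$. That representation is fixed by $J$. So the stabilizer $\wt S_0$ of $(\phi_0,\rho_0)$ in $\wh G_\scn\rtimes A$ maps onto $A$. Lemma \ref{lem:extgal} gives an extension $\wt\rho_0$ of $\rho_0$ to $\wt S_0$.

Let $[\phi_1,\rho_1]$ be the parameter, with respect to $z_1$, of the constituent $\pi_1=\cind\sigma\boxtimes\mathbf 1$ of $p^*\pi$. By Conditions \ref{c:funct} and \ref{c:twist}, we can choose representatives such that
\[
\phi=\psi\phi_0,\qquad\phi_1=\wh p\circ\phi=\wh p\circ\phi_0,\qquad\rho_0\subset\rho\subset\rho_1 .
\]
Put $S_1=\cS^+_{\phi_1}$, define $\partial\colon S_1\to Z^1(F,\wh K)$ as in \eqref{eq:partial}, and let $N_1\subset S_1$ be the stabilizer of $\rho_0$. By Theorem \ref{thm:key}(2), $\rho_1$ contains a single copy $V$ of $\rho_0$, and $N_1$ preserves it. We realize $\wt\rho_0$ on $V$.

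Let $g\in J$ and $h\in\wt S_0$ lie over $a$. Since $g$ fixes the type, $g_1$ carries $(z_1,\pi_1)$ to $(y_gz_1,\pi_1)$. Conditions \ref{c:funct} and \ref{c:rigid} for $G_1$ therefore give
\[
\rho_1\circ\Ad(h)^{-1}\cong\langle y_g,\partial(-)\rangle\otimes\rho_1 .
\]
As $\partial$ is trivial on $S_0$, an intertwiner preserves $V$ and acts there as a multiple of $\wt\rho_0(h)$. Also $\partial(hsh^{-1})=a(\partial s)$. So on $V$ we have
\begin{equation}\label{eq:comm}
\wt\rho_0(h)\,\rho_1(s)=\langle y_g,a(\partial s)\rangle\,\rho_1(hsh^{-1})\,\wt\rho_0(h)\qquad(s\in N_1).
\end{equation}

Let $\wt N$ be the stabilizer of $\rho_0$ in $\wt\cS^+_\phi$. It maps onto $A$, because $\wt\cS_\phi^+$ fixes $\rho$ and the constituents of $\rho|_{S_0}$ are conjugate under $\cS_\phi^+$. Moreover $\rho$ is induced from the representation of $\wt N\cap\cS^+_\phi$ on $V$.

Inside $\wt\cS^+_{\phi_1}$, each $v\in\wt N$ can be written as $v=sh$ with $s\in N_1$ and $h\in\wt S_0$. The factors are unique up to $S_0$, so
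\[
R(v)=\rho_1(s)\,\wt\rho_0(h)\in\mathrm{GL}(V)
\]
is well defined. Let $v'=s'h'\in\wt N$ lie over $b$. It sends $\phi=\psi\phi_0$ to $b\psi\cdot\partial s'\cdot\phi_0$. Since it fixes $\phi$, we get $\partial s'=\psi/b\psi$. Now \eqref{eq:comm} gives
\[
R(v)R(v')=\langle y_g,a(\psi/b\psi)\rangle\,R(vv')=\alpha(a,b)\,R(vv').
\]
Inducing $R$ to $\wt\cS_\phi^+$ gives a projective extension of $\rho$ with cocycle $\alpha$. This proves Theorem \ref{thm:main2}.\qed

\end{document}
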